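\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\saw}{\operatorname{saw}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Physical measures in Excitation-Inhibition networks]{Uniqueness and non-existence of physical measures in Excitation-Inhibition networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the networks of Tanzi and Young, in which an Anosov flow excites $N$ North-South circle flows and is slowed down by them. They proved that a physical measure exists if the Anosov expansion is large in terms of $N$ and the excitation is steep enough. We remove the condition on the expansion. We also prove that the physical measure is unique, that its basin has full measure, and that the inhibitory units synchronize to a function of the excitatory state. The steepness we require depends on $N$, and we show that it must: with all other constants fixed, there are networks with arbitrarily steep excitation for which the time averages of almost every orbit diverge.
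\end{abstract}

\maketitle

\section{Introduction}

A network can be built from very simple parts and still have large-time behavior that is hard to predict. One would like to know whether typical orbits have well defined statistics, whether these depend on the initial state, and whether the answers change as the network grows. The Excitation-Inhibition networks of Tanzi and Young \cite{TY} are a natural place to ask these questions. A chaotic environment rotates $N$ inhibitory units, each of which relaxes to an equilibrium when left alone. The units that are active at a given moment slow the environment down.

The feedback works through thresholds, so the dynamics are discontinuous, and an unstable curve may be cut by every unit at every step. It is proved in \cite{TY} that an SRB measure exists, and is physical, when the expansion of the environment beats this cutting. This requires an expansion rate that grows with $N$. Conditions of this type are customary for maps with singularities \cite{CM,BG}, and in general cannot be dropped \cite{Ts}. Even for piecewise contractions in higher dimensions, one usually appeals to genericity \cite{JL}. For continuous fiber maps there is a well developed theory of contraction on average and of synchronization (see e.g. \cite{BV,Do,Ho,Ra,AB}), but it does not allow for thresholds. We know of no result on these networks beyond \cite{TY}, where uniqueness and the size of the basin are not addressed.

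This paper has two results. The first is that no relation between the expansion and $N$ is needed. Once large rotations are rare enough, there is exactly one physical measure, it describes almost every orbit, and the units forget their initial state exponentially fast. The second is that ``rare enough'' cannot be made independent of $N$. However rare the large rotations are, a sufficiently large network may have no physical measure at all. In our examples a large population of units acts as a controller, and drives three pairs of identical units through ever longer spells of synchrony.

Several ideas come from earlier work. The use of monotone curves, which steepen near the repelling poles, is from \cite{TY}. Lemma \ref{growth} is a growth lemma of the kind used for billiards \cite{CM}. The divergence mechanism is that of attracting heteroclinic cycles \cite{ML,GH,Ga}, known for identical oscillators as slow switching \cite{HMM}. Steering fiber orbits along a Rokhlin tower is reminiscent of \cite{Bo}. For a partially hyperbolic diffeomorphism with no physical measure, obtained by a different mechanism, see \cite{CYZ}.

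\section{Model description}

\subsection{The flow and its return map}
Let $\T=\R/\Z$. Let $A$ be a hyperbolic automorphism of $\T^2$ whose expanding eigenvalue $\sigma=e^\lambda$ is positive. The environment is the suspension of $A$, with coordinates $p=(x,y)\in\T^2$ and $w\in[0,1)$. Unit $i\in\{1,\dots,N\}$ has a coordinate $z^i\in\T$, and comes with two objects:
\begin{itemize}
\item a flow $g_i^t$, generated by a $C^2$ vector field $v_i$ whose only zeros are a hyperbolic sink at $0$ and a hyperbolic source at $\frac12$, called the \emph{poles};
\item an increasing $C^2$ local diffeomorphism $r_i:\T\to\T$ of degree at most $\kappa$, with lift $\hat r_i:[0,1)\to\R$.
\end{itemize}
A unit is \emph{active} if $z^i\in(\frac12,1)$, and $\#z$ is the number of active units. Fix $b\in(0,1)$ and a nondecreasing $\Phi:\{0,\dots,N\}\to[0,1)$ with $\Phi(0)=0$. The flow $\mathbf F^t$ is given by
\[
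\dot w=1,\ \ \dot z^i=\hat r_i(x)/b\quad(w<b);\qquad
\dot w=1-\Phi(\#z),\ \ \dot z^i=v_i(z^i)\quad(w\ge b).
\]
Its return map $H$ to $\{w=b\}$ is a bijection of $\T^2\times\T^N$, with orbits
\begin{equation}\label{map}
p_n=(x_n,y_n)=A^np,\qquad z^i_{n+1}=g_i^{\tau_n}(z^i_n)+r_i(x_{n+1}),\qquad \tau_n=\frac{1-b}{1-\Phi(\#z_n)}.
\end{equation}
The times $\tau_n$ take at most $N+1$ values, all in an interval $[\tau_-,\tau_+]$ with $\tau_-=1-b$.

\subsection{Technical assumptions}
These are the assumptions of \cite{TY}. There are closed arcs $I_i^+$ and $I_i^-$, centered at $\frac12$ and $0$, and $c<1$, such that for $t\in[\tau_-,\tau_+]$:
\begin{itemize}
\item[(A1)] $(g_i^t)'>\sigma$ on $I_i^+$, and $(g_i^t)'\le c$ on $I_i^-$;
\item[(A2)] $g_i^t(I_i^+)\supset\T\setminus I_i^-$.
\end{itemize}
With $d_i=\operatorname{dist}(\partial I_i^-,\partial g_i^{\tau_-}(I_i^+))$, there are $\eps,c'>0$ such that:
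\begin{itemize}
\item[(A3)] $r_i'>\eps^{-1}$ wherever $r_i\in(d_i,1-d_i)$;
\item[(A4)] $r_i'>c'$ everywhere.
\end{itemize}
We have stated (A3) as it is illustrated and used in \cite{TY}. Say that unit $i$ is \emph{kicked} at time $n$ if $r_i(x_n)\in(d_i,1-d_i)$. Our positive result needs only the following consequence of (A3):
\begin{itemize}
\item[(A3$'$)] $\Leb\{x:r_i(x)\in(d_i,1-d_i)\}\le\kappa\eps$.
\end{itemize}
By (A2) and the definition of $d_i$,
\begin{equation}\label{rest}
\text{if $z_n^i\notin I_i^+$ and unit $i$ is not kicked at time $n+1$, then $z^i_{n+1}\in I_i^-$.}
\end{equation}
We call $(A,N,\tau_\pm,g_i,I_i^\pm,\kappa,c')$ the \emph{data}. The functions $r_i$ and $\Phi$ are not part of the data.

\section{Statement of the main results}

\subsection{Main results}
The \emph{basin} of an invariant probability measure is the set of points whose time averages converge weakly to it. The measure is \emph{physical} if its basin has positive Lebesgue measure. It is \emph{SRB} if almost everywhere it has a positive Lyapunov exponent, unstable manifolds, and absolutely continuous conditional measures on them.

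\begin{theorem}\label{main}
Fix any data with $\det A=1$. There is $\eps_0>0$, depending only on the data, such that every network satisfying {\rm(A1), (A2), (A3$'$), (A4)} with $\eps\le\eps_0$ has the following properties.
\begin{itemize}
\item[(a)] $\mathbf F^t$ has a unique physical measure, and its basin has full Lebesgue measure.
\item[(b)] This measure is ergodic and SRB, with one positive and $N+1$ negative Lyapunov exponents.
\item[(c)] It is the suspension of the lift of Lebesgue measure to the $H$-invariant graph of a measurable map $\varphi:\T^2\to\T^N$. For every $z_0\in\T^N$ and a.e.\ $p$, the distance $|z_n-\varphi(p_n)|$ tends to $0$ exponentially fast.
\end{itemize}
The same holds when $\det A=-1$, provided $e^\lambda>N+1$.
\end{theorem}

\begin{theorem}\label{counter}
For every $A$ there are $c'>0$ and two North-South flows, with arcs $I^\pm$, such that the following holds with $\kappa=5$ and $[\tau_-,\tau_+]=[0.5,0.6]$. For every $\eps>0$ there is a network satisfying {\rm(A1)--(A4)}, each of whose units has one of these two flows, such that the time averages of Lebesgue-a.e.\ orbit of $\mathbf F^t$ diverge. In particular it has no physical measure.
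\end{theorem}

\subsection{Discussion of the hypotheses}
The main theorem of \cite{TY} assumes $\lambda\ge\lambda(N)$ and $\eps\le\eps(N,\lambda,g_i,\kappa)$, with $c'$ fixed in terms of $\kappa$ and the $g_i$. Theorem \ref{main} removes the first condition. Theorem \ref{counter} shows that $N$ cannot then be removed from the second.

Positivity of the expanding eigenvalue is what keeps iterated curves monotone, and it is implicit in the proof in \cite{TY}. We do not know whether the extra condition for $\det A=-1$ is needed. The networks of Theorem \ref{counter} use identical units and a nonlinear $\Phi$, so they do not rule out a statement uniform in $N$ for generic units or for additive feedback.

Theorem \ref{main} is proved in Sects.\ \ref{S:mass} and \ref{S:srb}, and Theorem \ref{counter} in Sect.\ \ref{S:counter}.

\section{Distribution of pushed-forward mass}\label{S:mass}

\subsection{Setup and main proposition}
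Let $R=\prod_iI_i^-$. The \emph{density} of a set of times always means its upper density.

\begin{proposition}\label{mass}
Fix data as in Theorem \ref{main}, and $\eta>0$. If $\eps$ is small enough in terms of these, then for every $z_0$ and a.e.\ $p$ the set $\{n:z_n\notin R\}$ has density at most $\eta$.
\end{proposition}

The danger is that the feedback may hold a unit near its source while cutting curves faster than $A$ stretches them. We show that this state of affairs rarely survives a long visit of $p_n$ to the fixed point of $A$.

Constants $C$ depend only on the data. Fix $\Lambda>\sigma$ with $(g_i^t)'\ge\Lambda$ on $I_i^+$. Fix $M\ge\sigma$ bounding $(g_i^t)'$, its reciprocal, and the Lipschitz constant of $\log(g_i^t)'$, for $t\in[\tau_-,\tau_+]$. We use the maximum norm on $\T^N$. For a continuous monotone $f:J\to\T$, we write $|f(J)|$ for the length of the lifted image.

A \emph{word} is a sequence $(t_n)$ of possible values of $\tau_n$. A \emph{driven orbit} solves \eqref{map} with a given word in place of $(\tau_n)$. Put $D^i_{j,l}=\prod_{j\le n<l}(g_i^{t_n})'(z_n^i)$. Let $\mathbf v^u,\mathbf v^s$ be the eigenvectors of $A$ with first coordinate $1$. An \emph{unstable segment} is $p(u)=p+u\mathbf v^u$, $u\in[0,1]$. For a fixed word and a nondecreasing initial curve $z_0(u)$, the slopes $U_n^i=\sigma^{-n}\partial_uz_n^i$ satisfy
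\begin{equation}\label{slope}
U^i_{n+1}=\sigma^{-1}(g_i^{t_n})'(z_n^i)\,U_n^i+r_i'(x_{n+1})\ge c'.
\end{equation}
We often use the following count. If each vertex of a rooted tree has at most $d$ successors, and each branch has at most $n$ vertices with more than one successor, then there are at most $d^n$ leaves.

\subsection{Geometry of iterated curves}\label{S:geom}
Nothing in this subsection uses (A3) or (A3$'$). Call a time $n$ \emph{$\xi$-critical} if some $z_n^i$ is within $\xi$ of a pole.

\begin{lemma}\label{crit}
For $k\ge1$ and $\xi>0$ there is a set $B=B(k,\xi)\subset\T^2$ which meets every unstable segment in measure at most $C_k\xi$ and has the following property. Along any driven orbit over $p$, even with an error up to $\xi$ at each step, the number of $\xi$-critical times in an interval $I$ is at most
\[
N(|I|/k+1)+\#\{n\in I:p_n\in B\}.
\]
Here $C_k$ depends only on $k$ and the data.
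\end{lemma}

\begin{proof}
Put $p$ in $B$ if, for some unit, some word and some $1\le l\le k$, the driven orbit over $p$ that starts at a pole is within $(k+2)M^k\xi$ of a pole at time $l$. Along a segment this involves boundedly many functions of $u$. Each has bounded variation and, by \eqref{slope}, derivative at least $c'$. This gives the measure bound. If $z_n^i$ is within $\xi$ of a pole and $p_n\notin B$, then unit $i$ is not within $\xi$ of a pole at times $n+1,\dots,n+k$. This gives the count.
\end{proof}

Fix $z_0$, an unstable segment, a block length $L$, and $0<\delta\le\sigma^{-L}$. We define partitions $\mathcal P_m$ of $[0,1]$, modulo finite sets, into intervals $J$ with $\sigma^{mL}|J|\le\delta$. Let $\mathcal P_0$ consist of equal intervals with length in $(\delta/2,\delta]$. \emph{When we discuss an interval $J\in\mathcal P_m$, time is counted from $mL$.}

Mark six points on each circle: the poles and the endpoints of $I_i^\pm$. The only \emph{piece} of level $0$ is $J$. The pieces of level $l$ are obtained by cutting those of level $l-1$ wherever some $z_l^i$ is a marked point. Those of level $L$ are the \emph{children} of $J$. To get $\mathcal P_{m+1}$, divide each child $J'$ with $\sigma^{(m+1)L}|J'|>\delta$ into equal parts whose rescaled length is in $(\delta/2,\delta]$. Write $J_m=J_m(u)$ for the element of $\mathcal P_m$ containing $u$.

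On a piece $P$ of level $l$, the times $\tau_0,\dots,\tau_l$ are constant and $|z_l^i(P)|<1$. Within the block, one step of a driven orbit increases such a length by at most $\kappa+1$. Counting passages through marked points gives two bounds. Each piece has at most $C_0=6N(\kappa+3)+1$ successors, and
\begin{equation}\label{perword}
\text{a piece has at most $Cl^2$ descendants $l$ levels down with a given word.}
\end{equation}

Call a time $n$ \emph{$L_1$-stuck} if some unit lies in $I_i^+$ throughout $[n-L_1,n]$.

\begin{lemma}\label{growth}
Let $0\le h<\lambda$. Suppose that at most $e^{hL}$ children of each $J\in\mathcal P_m$ have been \emph{designated}. Let $f(u)$ be the density of those $m$ for which the child of $J_m$ containing $u$ is not designated. There is $L_1$, depending only on $L$, $\delta$ and the data, such that for a.e.\ $u$ the $L_1$-stuck times have density at most
\[
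\frac{f(u)\log C_0+2/L}{\lambda-h}.
\]
\end{lemma}

\begin{proof}
Let $J'$ be the child of $J_m$ containing $u$, and $X_m=\log(|J_m|/|J'|)$. Put $Z_m=(X_m-hL)^+$ if $J'$ is designated, and $Z_m=(X_m-L\log C_0)^+$ otherwise. Given $\mathcal P_m$, the probability that $Z_m>t$ is at most $2e^{-t}$. By the strong law for martingales, $\limsup\frac1n\sum_{m<n}Z_m\le2$ a.e.

Let $Y_m=\log^+\big(\delta/(2\sigma^{mL}|J_m|)\big)$. If $Y_{m+1}>0$, then $J_{m+1}=J'$ and $Y_{m+1}\le Y_m+X_m-\lambda L$. Otherwise $Y_{m+1}\le Y_m$. Since $Y_0=0$, the sum of $X_m-\lambda L$ over those $m<n$ with $Y_{m+1}>0$ is nonnegative. So $\{m:Y_m>0\}$ has density at most the stated bound.

If $Y_m=0$, every slope $U^i_0$ has average at most $2/\delta$ on $J_m$. Choose $L'$ with $c'(\Lambda/\sigma)^{L'}>2/\delta$. By \eqref{slope}, for large $m$ no unit has then spent all of $[-L',0]$ in $I_i^+$. Take $L_1=L+L'$.
\end{proof}

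We have no upper bound on $r_i'$, and use its uncentered maximal function $\mathsf Mr_i'$ instead. Put
\[
F(p)=M^L\sum_{i=1}^N\sum_{l=1}^L\mathsf Mr_i'(x_l).
\]
Since $\int r_i'\le\kappa$, the Hardy--Littlewood inequality gives $\Leb\{F>t\}\le C_L/t$, with $C_L$ independent of the $r_i$. If $J\in\mathcal P_m$ contains a point with $F(p_0)\le K$, then
\begin{equation}\label{frozen}
M^L\sum_{i}\sum_{l=1}^L|r_i(x_l(J))|\le\omega:=\sigma^L\delta K.
\end{equation}
So for small $\delta$, all points of $J$ receive almost the same input during the block.

\subsection{Proof of mass concentration}
\begin{proof}[Proof of Proposition \ref{mass}]
By \eqref{rest}, if $z_n\notin R$ then either there is a kick in $[n-L_1,n]$ or $n-1$ is $L_1$-stuck. For a.e.\ $p$ the first case has density at most $(L_1+1)N\kappa\eps$. By Lemma \ref{growth} and Fubini's theorem, it is enough to make $f$ and $1/L$ as small as we wish, with $h$ fixed and with $L,\delta$ independent of $\eps$. If $\sigma>N+1$, then by \eqref{perword} we may designate all children. So assume $\det A=1$, and fix a small $\eta'>0$.

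\medskip\noindent\emph{Step 1: constants.}
Choose $\gamma>0$ with $C_0^{2\gamma}\le\sigma^{1/4}$, an integer $k\ge N/\gamma$, and $\Lambda_1\in(\sigma,\Lambda)$. For a large integer $\ell$ put $\xi=\Lambda_1^{-\ell}$, $B=B(k,2M\xi)$, and
\[
Q=\{s\mathbf v^s+s'\mathbf v^u:0<s<\tfrac12,\ 0<s'<\tfrac12\sigma^{-\ell}\}\subset\T^2.
\]
Let $B^*$ be the set of $p$ such that, for some $n\ge1$, more than $\gamma n$ of the points $p_0,\dots,p_{1-n}$ lie in $B$. By the maximal ergodic theorem $\Leb(B^*)\le C\Lambda_1^{-\ell}$, whereas $\Leb(Q)\ge\sigma^{-\ell}/C$. Take $\ell$ so large that the ratio is below $\eta'/4$.

Apply the ergodic theorem to the visits to $Q$, and Markov's inequality to the visits to $B^*$. This gives $L_0\ge\ell$, independent of the $r_i$ and $\Phi$, such that $c^{L_0}<\xi/2$ and
\[
\Leb\{p:\ p_l\notin Q\setminus B^*\text{ for all }0\le l<L_0\}\le\eta'.
\]
Next take $L\gg L_0$. Take $K$ so large that $\Leb\{F>K\}\le1/L$ and $\int\log(1+F/K)\le1$. Take $L_2$ with $c'(\Lambda/\sigma)^{L_2}\ge K$, and $\delta$ so small that $\omega\le\min(\xi/2,1/L)$. The constant $\eps$ is chosen last.

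Call $J\in\mathcal P_m$ \emph{regular} if it contains a point $u_J$ with $F(p_0)\le K$ and no kick in $[-L_2,0]$. Call it \emph{good} if $u_J$ can be chosen so that, in addition, $p_w\in Q\setminus B^*$ for some integer $w\in[L-2L_0,L-L_0)$. In that case fix $u_J$ and $w$. Call $u\in J$ \emph{calm} if during $[0,L]$ there is no kick and each unit stays in $I_i^+$ or stays in $I_i^-$. We call the unit \emph{northern} or \emph{southern} accordingly. A piece is calm if it contains a calm point. We ignore the first few $m$.

By \eqref{rest}, between two of its kicks a unit makes at most two steps that are neither within $I_i^+$ nor within $I_i^-$. So for small $\eps$ and a.e.\ base point, the $m$ for which $J_m$ is not regular or $u$ is not calm have density at most $2/L$. Those for which $J_m$ is not good add at most $\eta'$.

Let $P$ be a calm piece of level $l$ in a regular $J$, and let $j\le l$. By \eqref{rest}, \eqref{slope} and \eqref{frozen},
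\begin{equation}\label{ns}
\begin{aligned}
&U_0^i\ge K\text{ on }J\quad\text{and}\quad|z_j^i(P)|\le\Lambda^{j-l}&&\text{if $i$ is northern},\\
&|z_j^i(P)|\le c^j+\omega&&\text{if $i$ is southern}.
\end{aligned}
\end{equation}
Hence $D^i_{0,l}$ varies on $P$ by at most a factor $D$ that depends only on the data.

\medskip\noindent\emph{Step 2: short pieces are rarely cut.}
Let $J$ be good. Call a piece $P$ of level $l$ \emph{short} if $|z_l^i(P)|<\xi$ for all $i$. We claim that a piece of level $s\le w$ has at most
\begin{equation}\label{short}
C\sigma^{(w-s)/4}
\end{equation}
calm descendants of level $w$ whose ancestors at levels $s+1,\dots,w$ are all short. (A piece counts as its own ancestor.)

Indeed, on a short piece of level $l-1$ each $z_l^i$ has length at most $2M\xi$. Being monotone, it cannot leave $I_i^\pm$ and come back. So if the piece has two calm successors, it is cut at a pole, and $l$ is $2M\xi$-critical for all of its points. By \eqref{frozen}, their orbits are driven orbits over $u_J$ with errors at most $\omega$. As $p_w(u_J)\notin B^*$, Lemma \ref{crit} allows at most $N+2\gamma(w-s)$ such times in $(s,w]$. This proves the claim.

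Designate the calm children of a good $J$ whose ancestors at levels $L_0,\dots,w$ are all short. There are at most $CC_0^{3L_0}\sigma^{L/4}\le\sigma^{L/2}$ of them, so we may take $h=\lambda/2$.

Every other calm child has a last level $s\in[L_0,w]$ at which its ancestor $P$ is not short. Let $i$ be the first unit with $|z_s^i(P)|\ge\xi$. It is northern, by \eqref{ns}. Let $E^i\subset J$ be the union of the children with this value of $i$. Put $E^i=\emptyset$ if $J$ is not good.

\medskip\noindent\emph{Step 3: little of a long piece survives the visit to $Q$.}
We claim that
\begin{equation}\label{porous}
|z_0^i(E^i)|\le\theta\,|z_0^i(J)|,\qquad\theta=C\ell^C(\Lambda_1/\Lambda)^\ell.
\end{equation}
Both eigenvalues of $A$ are positive. So for $u\in J$ and $0\le j\le\ell$, the points $x_{w+j}$ lift to a sequence $s\sigma^{-j}+s''\sigma^j$ in $(-3,3)$ with at most two monotone stretches. For calm $u$, the sign of $r_i(x_{w+j})\in[-d_i,d_i]$ therefore changes at most $C$ times. While this sign is constant, a unit that stays in $I_i^+$ or in $I_i^-$ can cross the pole in only one direction. So each unit changes its activity at most $C$ times, and at most $\ell^C$ words occur. By \eqref{perword}, a piece of level $w$ has at most $\ell^C$ calm descendants of level $w+\ell$.

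Let $P$ be as in Step 2, of level $s$. Let $P'\subset P$ be a calm piece of level $w+\ell$. By \eqref{frozen} and \eqref{ns},
\[
\max_PD^i_{0,s}\cdot|z_0^i(P)|\ge\xi-\omega\ge\xi/2,\qquad
\min_PD^i_{0,s}\cdot|z_0^i(P')|\le|z_s^i(P')|\le\Lambda^{s-w-\ell}.
\]
So $|z_0^i(P')|\le2D\xi^{-1}\Lambda^{s-w-\ell}|z_0^i(P)|$. By \eqref{short}, the children assigned to $P$ in Step 2 lie in at most $C\sigma^{(w-s)/4}\ell^C$ such pieces $P'$. Summing over $P$ and then over $s$ gives \eqref{porous}.

\medskip\noindent\emph{Step 4: from length to measure.}
The map $u\mapsto z_0^i(u)$ may be badly distorted on $J$, so \eqref{porous} does not bound $|E^i|/|J|$. We show instead that distortion is produced at a bounded average rate per block.

Fix $i$ and put $V_l=\max(K,U_l^i)$. For an interval $I$ let $\Theta_l(I)=\avg_IV_l/\inf_IV_l\ge1$. By \eqref{slope}, $U^i_L=\alpha U^i_0+W$, where $\alpha=\sigma^{-L}D^i_{0,L}$, $W\ge0$, and $\avg_{J_{m+1}}W\le F(p_0(u))$. Hence $V_L\le K+\alpha V_0+W$.

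Suppose $J_m$ is regular and $u$ is calm. Then on $J_{m+1}$ we have $V_L\ge\max(K,\alpha V_0)$, because $\alpha\le1$ for a southern unit and $V_0=U_0^i$ for a northern one. Also $\alpha$ varies there by at most the factor $D$. In all cases $\alpha\le M^L$ and $V_L\ge\max(K,M^{-2L}V_0)$. Therefore
\[
\Theta_L(J_{m+1})\le\Gamma_m\Theta_0(J_{m+1}),\qquad\Gamma_m=(1+D_m)\big(1+F(p_0(u))/K\big),
\]
where $D_m=D$ in the regular and calm case, and $D_m=M^{3L}$ otherwise. The second case has density at most $2/L$. So a.e.\ $\limsup\frac1n\sum_{m<n}\log\Gamma_m\le C$.

Give each $I\in\mathcal P_{m+1}$ inside $J_m$ the weight
\[
\pi(I)=\tfrac12\big(1+\theta^{-1}\mathbf 1_{I\subset E^i}\big)\int_IV_0\Big/\int_{J_m}V_0.
\]
If $E^i\neq\emptyset$ then $V_0=U_0^i$ on $J_m$, so by \eqref{porous} the weights sum to at most $1$. Thus $\prod_{m<n}\pi(J_{m+1})|J_m|/|J_{m+1}|$ is a positive supermartingale, and is bounded a.e. On the other hand,
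\[
\frac{\avg_{J_{m+1}}V_0}{\avg_{J_m}V_0}\ge\frac{\Theta_0(J_{m+1})}{\Theta_0(J_m)}\ge\frac1{\Gamma_m}\cdot\frac{\Theta_L(J_{m+1})}{\Theta_0(J_m)}.
\]
The last quotient telescopes, since time $L$ of one block is time $0$ of the next. Taking logarithms, the $m$ with $u\in E^i$ have density at most $C/\log(1/\theta)$.

Altogether $f\le2/L+\eta'+C/\log(1/\theta)$. Since $\theta\to0$ as $\ell\to\infty$, this is as small as we wish.
\end{proof}

\section{Synchronization and the SRB property}\label{S:srb}

Call an orbit \emph{$\eta$-resting on $[s,n]$} if $\#\{s\le l<m:z_l\notin R\}\le\eta(m-s)$ for all $s<m\le n$. Let $d(z)$ be the least distance from a coordinate of $z$ to a pole. In this section $\gamma=\frac1{10}|\log c|$, and $\eta_0\in(0,1)$ satisfies $(M/c)^{\eta_0}\le e^\gamma$.

An orbit that is $\eta_0$-resting on $[0,m]$ has $D^i_{0,l}\le e^{-9\gamma l}$ and $D^i_{j,l}\le e^{\gamma l}$ for $j\le l\le m$. Let $z_l'$ be driven by its word, with inputs that differ from its inputs by at most $\omega$. By induction,
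\begin{equation}\label{pert}
|z_l-z_l'|\le e^{-8\gamma l}|z_0-z_0'|+le^{2\gamma l}\omega\qquad(l\le m),
\end{equation}
as long as the right side stays below $\gamma/M$.

\subsection{Local stability}

\begin{lemma}\label{stable}
For every $\beta>0$ there is $\rho>0$, depending only on $\beta$ and the data, with the following property. Let $\zeta:J\to\T^N$ be a $C^1$ curve over a subinterval $J$ of an unstable segment, with $(\zeta^i)'\ge c'$ and $|\zeta^i(J)|\le1$. Then for $u$ outside a set of measure $\beta$, any two orbits over $p(u)$ that start within $\rho$ of $\zeta(u)$, the first of which is $\eta_0$-resting on $[0,n]$, satisfy
\[
|z_m-z_m'|\le2\rho e^{-8\gamma m}<d(z_m)\quad\text{and}\quad\tau_m=\tau_m'\qquad(m\le n).
\]
\end{lemma}

\begin{proof}
Call an orbit over $p(u)$ an \emph{$m$-witness} if it starts within $\rho$ of $\zeta(u)$, is $\eta_0$-resting on $[0,m]$, and has $d(z_m)\le2\rho e^{-8\gamma m}$. Let $E_m$ be the set of $u$ that have an $m$-witness. Off $\bigcup E_m$, the conclusion follows from \eqref{pert} by induction.

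Let $\zeta_l(u)$ be the orbit of $\zeta(u)$ driven by the word of a witness over $p(u)$. By \eqref{pert}, $d(\zeta_m(u))\le3\rho e^{-8\gamma m}$. Summing over all words gives $|E_m|\le C_m\rho$. It is therefore enough to show that $|E_m|$ decays exponentially in $m$, uniformly for small $\rho$.

Choose $\gamma_1\in(0,1)$ with $(N+1)^{2\gamma_1}\le e^\gamma$, and $k\ge N/\gamma_1$. Let $m$ be large and $\xi=(m+1)e^{-\gamma\gamma_1m}$. Cut $J$ into at most $2\sigma^me^{4\gamma m}$ intervals of length at most $\sigma^{-m}e^{-4\gamma m}$. Discard those on which $\zeta$, or some $r_i(x_l)$ with $l\le m$, varies by more than $e^{-3\gamma m}$. The total variation of all these functions is at most $C\sigma^m$, so we lose measure at most $Ce^{-\gamma m}$. Discard also the intervals all of whose points visit $B(k,\xi)$ before time $m$. This loses at most $2mC_k\xi$.

In a remaining interval $I$, choose $u'$ with no such visit. Take any witness over a point of $I$, and drive $\zeta(u')$ by its word. By \eqref{pert}, this orbit is within $\xi$ of the witness for $\gamma_1m\le l\le m$. So for such $l$, the letter $t_l$ is determined by the earlier letters unless $l$ is $\xi$-critical for this orbit. By Lemma \ref{crit}, the witnesses over $I$ have at most $(N+1)^{2\gamma_1m+N+1}\le Ce^{\gamma m}$ words.

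For each of these words, the coordinates of $\zeta_m$ have length at most $2\xi$ on $I$ by \eqref{pert}, and derivative at least $c'\sigma^m$. So each word contributes at most $C\sigma^{-m}e^{-8\gamma m}$ to $|E_m\cap I|$. The total over all words and intervals is at most $Ce^{-3\gamma m}$.
\end{proof}

\subsection{Global synchronization}
We next find base points over which all resting orbits are brought together.

\begin{lemma}\label{reset}
There are $\eta_1,\rho_1\in(0,\eta_0)$, depending only on the data, such that for small $\eps$ there is a set $\mathcal R\subset\T^2$ with $\Leb(\mathcal R)\ge\rho_1$ and the following property. If $n\ge C$ and two orbits over $p\in\mathcal R$ are $\eta_1$-resting on $[0,n]$, then
\[
\tau_n=\tau_n',\qquad|z_n-z_n'|\le Ce^{-8\gamma n},\qquad d(z_n)\ge e^{-8\gamma n}/C.
\]
\end{lemma}

\begin{proof}
Define $s_0=\frac12$ and $s_{j+1}=\sigma^{-\ell_j}s_j/8$, where $\ell_j$ is large in terms of $s_j$ and the data. The poles have at most $2N\kappa$ preimages under all the $r_i$ together. So for some $j\le2N\kappa$, the interval $(s_{j+1},s_j)$ contains none of them. Write $s=s_j$ and $\ell=\ell_j$. On this interval each $r_i$ takes values in $(0,\frac12)$ or in $(-\frac12,0)$. Its kicks occur on a subinterval at one end, whose length is less than $s_{j+1}$ if $\eps$ is small.

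Consider the points $p$ with
\[
p_\ell=u\mathbf v^u+v\mathbf v^s,\qquad u\in J=[s/2,3s/4],\qquad|v|\le\sigma^{-2\ell}s/8.
\]
For $0\le l\le\ell$, the point $x_l$ lies in $(s_{j+1},s_j)$, at distance at least $\sigma^{l-\ell}s/8$ from both ends. So there are no kicks, and $r_i(x_l)$ has a fixed sign and modulus at least $c'\sigma^{l-\ell}s/8$. An orbit that starts in $R$ stays there up to time $\ell$. If $r_i>0$, say, then $z_l^i\ge c'\sigma^{l-\ell}s/8-c^l$ for $l\ge1$.

Fix $\vartheta<1$ with $c^\vartheta<\sigma^{\vartheta-1}$. For $\vartheta\ell\le l\le\ell$, each $z_l^i$ has the sign of $r_i$. So $\tau_l$ has a value $t$ that does not depend on the orbit or on $u$. For fixed $v$, let $\zeta(u)$ be the position at time $\ell$ of the orbit started from $0$ at time $\lceil\vartheta\ell\rceil$ and driven by the constant word $t$. This curve satisfies the hypotheses of Lemma \ref{stable}. Every orbit starting in $R$ is within $c^{(1-\vartheta)\ell-1}$ of it at time $\ell$. Take $\ell$ so large that this is less than the $\rho$ given by Lemma \ref{stable} for $\beta=s/8$.

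Let $\mathcal R$ consist of the above points $p$ for which $u$ is not exceptional in that lemma. Put $\eta_1=\eta_0/(1+\max_{j\le2N\kappa}\ell_j)$. An orbit that is $\eta_1$-resting on $[0,n]$ starts in $R$ and is $\eta_0$-resting on $[\ell,n]$, so Lemma \ref{stable} applies from time $\ell$.
\end{proof}

Put $\eta=\eta_1\rho_1/100$. Choose $\eps_0\le\eta/(N\kappa)$ so that Proposition \ref{mass} and Lemma \ref{reset} apply. Say that an orbit \emph{mostly rests} on an interval of length $n$ if it is outside $R$ at no more than $3\eta n$ of its times.

If an orbit mostly rests on $[0,n]$, a greedy covering shows that it is $\eta_1$-resting on $[s,n]$ for all but $3\eta n/\eta_1=0.03\rho_1n$ values of $s$. For a.e.\ $p$ and large $n$, at least $\rho_1n/4$ times $s\le n/2$ have $p_s\in\mathcal R$. So Lemma \ref{reset} applies from some $s\le n/2$, and any two orbits over $p$ that mostly rest on $[0,n]$ satisfy
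\begin{equation}\label{sync}
\tau_n=\tau_n',\qquad|z_n-z_n'|\le Ce^{-4\gamma n},\qquad d(z_n)\ge e^{-8\gamma n}/C.
\end{equation}
The same argument works on $[-n,0]$. Letting $n\to\infty$, we get for a.e.\ $p$:
\begin{equation}\label{back}
\text{at most one orbit over $p$ mostly rests on $[-n,0]$ for all large $n$.}
\end{equation}

\subsection{The SRB measure and its basin}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The graph.} Take a limit of the empirical measures of the $H$-orbit of $(p,0)$, for a typical $p$. It projects to $\Leb$ and gives mass at least $1-\eta$ to $\T^2\times R$. By Lemma \ref{crit} it gives mass at most $N/k+C_k\xi$ to $\{d<\xi\}$, for all $k$ and all rational $\xi$. So it gives no mass to the discontinuities of $H$, and is therefore invariant. Let $\mu$ be an ergodic component with the same properties. By \eqref{back} and the ergodic theorem, $\mu$ is carried by the graph of a measurable map $\varphi$. Proposition \ref{mass} and \eqref{sync} give the convergence in (c).

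\emph{Exponents.} The derivative of $H$ is block triangular, and diagonal in the fibers. So the exponents of $\mu$ are $\pm\lambda$ and the numbers $\int\log(g_i^{\tau_0})'(z^i)\,d\mu\le-9\gamma$.

\emph{Unstable manifolds.} Write $z_n=\varphi(p_n)$ and $\psi(p)=\log\inf_{n\ge0}e^{8\gamma n}d(z_n)$. This is finite a.e.\ by \eqref{sync}, and $\psi\circ A-\psi\ge-8\gamma$. By the ergodic theorem and recurrence, this difference is integrable with mean zero. Hence $\psi(p_{-n})=o(n)$, and $d(z_{-n})\ge e^{-o(n)}$. Also $D^i_{-j,-l}\le e^{-9\gamma(j-l)+o(j)}$ for $0\le l\le j$.

Over $p+u\mathbf v^u$, start from $z_{-n}$ at time $-n$ and drive by the word of $(z_l)$. The input at time $-j$ changes by $O(\sigma^{-j}|u|)$. As in \eqref{pert}, for small $|u|$ this orbit is within $C(p)|u|\sigma^{-l/2}$ of $z_{-l}$ at time $-l$. As $n\to\infty$ it converges to a driven backward orbit $z_{-l}(u)$, which is $C^1$ in $u$ because the series obtained from \eqref{slope} converges uniformly. Since $d(z_{-l})\ge e^{-o(l)}$, it is a true orbit for small $|u|$. Thus $u\mapsto(p+u\mathbf v^u,z_0(u))$ is a local unstable manifold.

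If $z_{-l}\in R$, then $z_{-l}(u)$ avoids all the $I_i^+$, so $z_{-l+1}(u)\in R$ unless there is a kick. For a.e.\ $p$ and $u$, kicks have frequency at most $\eta$. So this orbit mostly rests on $[-n,0]$ for large $n$, and \eqref{back} gives $z_0(u)=\varphi(p+u\mathbf v^u)$ for a.e.\ small $u$. Hence over almost every unstable segment, the graph of $\varphi$ is covered, up to a null set, by countably many local unstable manifolds. On each of them the conditional measure of $\mu$ is a lift of Lebesgue measure. This is the SRB property.

\emph{The flow.} The suspension of $\mu$ is ergodic. It is SRB, because weak unstable manifolds are the flow saturations of the curves above. For a.e.\ $p$, the point $(p,\varphi(p))$ lies in its basin. By \eqref{sync}, for every $z_0$ and a.e.\ $p$, the orbit of $(p,z_0)$ eventually has the same return times as that of $(p,\varphi(p))$. After a time shift, the two flow orbits are asymptotic. So the basin has full measure, and there is no other physical measure.
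\end{proof}

\section{Large networks without physical measures}\label{S:counter}

We now prove Theorem \ref{counter}. The network has six \emph{test units}, forming three identical pairs, and many \emph{gates}. In Sect.\ \ref{S:round} we treat the times $\tau_n$ as controls, and use them to push the members of a pair together or apart. In Sect.\ \ref{S:gates} we make the gates produce these controls. In Sect.\ \ref{S:faults} we show that they do so most of the time.

The map $p\mapsto(x_{-1},x_0)$ is a finite covering that preserves Lebesgue measure, and the dynamics of the units factor through it. So we may assume $p_n=(x_{n-1},x_n)$. The variables $x_n$ are pairwise independent, because no nonzero power of $A$ has a rational eigenvector. Note also that $\lambda>\frac14$.

\subsection{The units}
For $100\le\alpha\ll\beta$, take a smooth odd North-South field $v=v_{\alpha,\beta}$ with
\[
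v(z)=-\alpha z\ \text{ for }|z|\le\tfrac14,\qquad v(\tfrac12+y)=\beta y\ \text{ for }|y|\le\tfrac18,
\]
and $\alpha/4\le|v|\le\beta$ elsewhere. Let $I^-=[-\frac14,\frac14]$, and let $I^+$ have radius $e^{-\beta/200}$. A point outside $I^+$ reaches $I^-$ within time $0.01$. Hence
\begin{equation}\label{fall}
|g^t(z)|\le\tfrac14e^{-\alpha(t-0.01)}\qquad(z\notin I^+,\ t\ge0.01).
\end{equation}
This gives (A2), with $d_i>\frac15$. Let $t\in[0.5,0.6]$ and $z\notin I^-$. Either $g^t(z)$ is still within $\frac18$ of the source, and then $(g^t)'(z)=e^{\beta t}$, or $|v(g^tz)|\ge\alpha e^{-\alpha}/4$. Since $(g^t)'(z)=v(g^tz)/v(z)$, for large $\beta$ we get (A1), and also $(g^t)'\ge\beta^{-2}$ everywhere.

We specify each $r_i$ as a piecewise affine function with at most five jumps. Each jump is then replaced by a steep smooth rise, of height less than $1$, over a very short arc. The result satisfies (A3) and (A4) with $\kappa=5$. A time at which $x_n$ lies in one of these arcs is a \emph{transition}. The lengths of these arcs are the last constants to be chosen. Except on the arcs $Z_j$ below, the affine parts have slope $2c'$ and satisfy $2e^{-\beta/200}\le|r_i|\le\frac19$, where $\beta$ is the parameter of the unit. For such an input,
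\begin{equation}\label{sign}
\text{if $z^i_n,z^i_{n+1}\in I^+$, then unit $i$ is active at time $n$ exactly when $r_i(x_{n+1})<0$.}
\end{equation}

\smallskip\noindent\emph{Test units.}
These use $v_{100,\beta}$ with $\beta$ large. Let $M_0$ bound $(g^t)'$ and its reciprocal for this flow. Put
\[
a=e^{-55},\qquad c'=10^{-4}a,\qquad q=10^{-4}.
\]
Given $\eps<1$, let $\eps'\le c'\eps$ be small in terms of $q$ and $M_0$. Take six disjoint arcs $X_j,Z_j$, $j\in\Z/3$, with $|X_j|=q$ and $|Z_j|=\eps'$, and let $Z=\bigcup Z_j$. Both units of pair $j$ use a function $r_j$ which is within $a/1000$ of
\[
-\tfrac a{10}\ \text{ on }X_j,\qquad\tfrac12-\tfrac a{10}\ \text{ on }Z_j,\qquad\tfrac1{10}\ \text{ elsewhere}.
\]
Its slope on $Z_j$ is $2/\eps$. A time $n$ is \emph{plain} if $x_n$ lies in none of the six arcs. Let $s_n$ be the number of active test units at time $n$. Let $e^{-h_j(n)}$ be the distance between the two units of pair $j$.

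In the absence of transitions, a unit of pair $j$ obeys the following rules.
\begin{itemize}
\item[(T1)] Let $z_n\notin I^+$. If $x_{n+1}\notin Z_j$, then $|z_{n+1}|\le\frac16$. If also $x_{n+1}\notin X_j$, then $z_{n+1}\in[\frac1{20},\frac15]$. If $x_{n+1}\in Z_j$ and $\tau_n\ge0.59$, then $z_{n+1}\notin I^+$.
\item[(T2)] Let $z_n\in[\frac1{20},\frac15]$. If $x_{n+1}\in X_j$, some $\tau_n\in[0.52,0.58]$ sends $z_n$ to $0$. If $x_{n+1}\in Z_j$, some such $\tau_n$ sends it to any given point of $I^+$.
\item[(T3)] Let $x_{n+1},x_{n+2}\notin Z_j$. Put $\zeta_n=\frac12-e^{-0.55\beta}r_j(x_{n+1})$, and let $O_n$ be its $e^{-\beta}$-neighborhood. Any given point of $O_n$ is sent to $\zeta_{n+1}$ by some $\tau_n\in[0.54,0.56]$, and this step is affine on $O_n$ with slope at least $e^{\beta/2}$. Any $\tau_n\ge0.59$ sends $O_n$ into $I^-$.
\end{itemize}
Here (T1) follows from \eqref{fall}. For (T2), note that $e^{-100t}z_n$ sweeps out $[a/100,a]$. In (T3) we must solve $e^{\beta(\tau_n-0.55)}=1+o(1)$ as $\beta\to\infty$. For its last claim, $g^{0.56}(O_n)$ misses $I^+$, and we apply \eqref{fall}.

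\subsection{One round of control}\label{S:round}
Let $n_*=\lfloor1/(100\eps')\rfloor$. We single out two kinds of times.
\begin{itemize}
\item $n$ is a \emph{$j$-reading} if $x_n\in X_j$ and the times $n-2,n-1,n+1$ are plain.
\item $n$ is a \emph{$j$-opportunity} if $x_n\in Z_j$, the time $n-1$ is plain, and there is no other visit to $Z$ within $n_*+3$ steps of $n$.
\end{itemize}
By pairwise independence, these events have probability at least $0.9q$ and $0.9\eps'$.

Let $T$ be a large multiple of $4$, and put $S=qT/40$ and $\eta=q/(10^5\log\beta)$. Call $p$ \emph{typical} if:
\begin{itemize}
\item $x_0,\dots,x_T$ are distinct and are not jump points of the $r_j$;
\item $x_0,x_T\notin Z$, and there are at most $4\eps'T$ visits to $Z$ in $[0,T]$;
\item for each $j$, every subinterval of $[0,T]$ of length $t\ge\eta T$ contains at least $qt/2$ $j$-readings and $\eps't/2$ $j$-opportunities.
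\end{itemize}
By the ergodic theorem, typical points have measure at least $1-7\eps'$ for large $T$.

A \emph{strategy} names, at each time $n\in[T/4,T)$, a target in $[0.52,0.595]$ that depends on the earlier values of $\tau$ and on $s_{T/4},\dots,s_{n-1}$. It is \emph{followed} if $\tau_n=0.6$ for $n<T/4$, and afterwards $\tau_n$ is within $M_0^{-3T}$ of the target. It is \emph{abandoned} if it is followed up to some time, after which $\tau_n=0.6$.

Our strategy declares each pair \emph{open} or \emph{closed}. If one or two pairs are open, the \emph{leader} is the open pair $j$ for which $j+1$ is closed. If all three are open, the leader is pair $1$. If $j$ is the leader, pair $j-1$ is \emph{idle}. If no pair is open, there is no leader and no idle pair.

\begin{lemma}\label{round}
For large $T$, every typical $p$ has a neighborhood and a strategy such that the following holds over this neighborhood, when there is no transition in $[0,T]$.
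\begin{itemize}
\item[(a)] If the strategy is followed or abandoned, a test unit that is outside $I^+$ at some time in $[0,T-1]$ is outside $I^+$ at times $T-1$ and $T$.
\item[(b)] Suppose it is followed, all test units start in $[-\frac16,\frac16]$, and all $h_j(0)<\infty$. Then $h_j(0)\le S$ for open pairs and $h_j(0)\ge S/3$ for closed pairs. Moreover,
\[
h_j(T)\ge h_j(0)+T\ \text{ if $j$ is idle},\qquad
\big|h_j(T)-(h_j(0)-S)^+\big|\le S/10\ \text{ otherwise}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $f^j_n$ be the circle diffeomorphism that takes the position of a unit of pair $j$ at time $0$ to its position at time $n$. The strategy computes it over $p$ from the actual times $\tau_0,\dots,\tau_{n-1}$. Choose the neighborhood so small that each $x_n$ stays in the same arc, and the true map differs from the computed one by at most $M_0^{-3T}$. The target is $0.595$ unless stated otherwise, including on histories that cannot occur.

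\smallskip\noindent\emph{Readings.}
These take place during $(T/4,T/2)$. Before a $j$-reading $n$, choose $\theta\in I^-$ and use (T2) to aim $f^j_{n-1}(\theta)$ at $0$. Because of the errors, the point actually sent to $0$ is the image of a point within $e^{-T}$ of $\theta$. By (T1), no test unit enters $I^+$ before time $T/2$.

Call the reading \emph{faithful} if no test unit is in $I^+$ at time $n-2$ and outside it at time $n+1$. Readings are at least three steps apart, so at most six are unfaithful. At a faithful reading, units still in $I^+$ are inactive by \eqref{sign}. The others lie in $[\frac1{20},\frac15]$ at time $n-1$. So $s_n$ counts the units of pair $j$ that lie there to the left of the point sent to $0$.

Begin with a check. For each $j$, read $\theta=\frac15$ and then $\theta=-\frac15$, and do this seven times. The check is passed if the answers are always $2$ and $0$. This happens under the hypothesis of (b). Conversely, for each $j$ one repetition is faithful. So if the check is passed, both units lie in the image of $I^-$, and hence they started in $I^-$. If the check fails, nothing more is done.

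If it is passed, all readings are faithful, and at least $qT/10$ of each type remain. Use half of them to locate the smaller initial position of the pair by bisection, and half for the larger. The errors are at most $2^{1-qT/20}+e^{-T}\le e^{-S}$. Declare the pair open if the two estimates differ by at least $e^{-S/2}$. This gives the first claim in (b). It also gives a known interval $W\subset I^-$ that contains both initial positions and satisfies
\begin{equation}\label{W}
1\le|W|\big/\max(e^{-h_j(0)},e^{-S})\le5.
\end{equation}

\smallskip\noindent\emph{Expansion.}
Let $j$ not be idle, and put $W_n=f_n^j(W)$. Consider each $j$-opportunity $n\in(T/2+2,T-n_*-3)$ at which $|W_{n-1}|\le e^{-2\beta}$. Use (T2) to aim an endpoint of $W_{n-1}$ at $\zeta_n$. Then use (T3) to hold it on $\zeta_{n+1},\zeta_{n+2},\dots$, until $n_*$ steps have passed or the length exceeds $e^{-2\beta}$. The length stays below $e^{-1.4\beta}$, so the interval stays in the sets $O_l$. The next step, which has $\tau\ge0.59$, releases it into $I^-$.

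Different holds do not overlap, and no other pair is kicked during a hold. So once the check is passed, a test unit is in $I^+$ only while it is held. Abandoning the strategy also releases it. If the check is never passed, no test unit enters $I^+$ at all. This proves (a).

Suppose $|W_n|\le e^{-2\beta}$ throughout a subinterval of $[T/2,T]$ of length $t\ge2\eta T$. This subinterval contains at least $\eps't/4$ holds of full length. So over it, $\log|W_n|$ grows by at least
\[
\tfrac14\eps't\cdot n_*\beta/2-2t\log\beta\ge\beta t/1000.
\]
As $|W_{T/2}|\ge e^{-S}\beta^{-T}$, the length must exceed $e^{-2\beta}$ at some time in $[T/2,T]$. By the same estimate, the last such time is within $2\eta T+1$ of $T$. Hence $|W_T|\ge e^{-2\beta}\beta^{-4\eta T-2}\ge e^{-S/40}$.

Every step is affine on $W_n$, except at most one for each visit to $Z_j$. So the distortion of $f_T^j$ on $W$ is at most $M_0^{8\eps'T}\le e^{S/40}$. Since $W_T\subset I^-$, \eqref{W} now gives the estimate for $h_j(T)$.

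For an idle pair, all but $4\eps'T$ steps contract by $e^{-50}$ or more, and the others expand by at most $M_0$. So $h_j(T)\ge h_j(0)+T$.
\end{proof}

\subsection{Realizing the control by feedback}\label{S:gates}
Gates use the field $v_{\alpha',\beta'}$, with $\alpha'=100\log M_0$ and $\beta'\gg\alpha'$. Neither flow depends on $\eps$. Put $\nu=e^{-\alpha'}$, so that one step multiplies a position in $I^-$ by $\nu^{\tau_n}$.

\begin{lemma}\label{controller}
There are finitely many gates, a function $\Phi$, and sets $G^*\subset G\subset\T^2$ with the following properties. The sets $A^nG$, $0\le n<T$, are disjoint, and $T\Leb(G^*)\ge1-10\eps'$. Call $[n,n+T)$ a \emph{round} if $p_n\in G$. Consider a period with no transitions in which all gates lie in $I^-$, and omit its first two steps. In what remains, $\tau_n=0.6$ outside rounds. In each round contained in it, a strategy from Lemma \ref{round} that is valid for its base point is followed or abandoned. It is followed if the round starts in $G^*$.
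\end{lemma}

\begin{proof}
\emph{Step 1: a single gate.}
Divide $\T$ into equal arcs, whose very small length is fixed in Step 4. Let $\saw(x)=\{x\}-\frac12$, where $\{x\}$ is the fractional part. A gate is specified by a sign $\varsigma=\pm1$, a phase $\phi$, two different arcs $J,J'$ of this grid, and a threshold $\theta$ with $\nu^{0.9}\le\varsigma\theta\le\nu^{0.7}$. Its function is
\[
r(x)=\varsigma/10+2c'\saw(x-\phi)\qquad\text{off }J\cup J'.
\]
On $J$ and on $J'$ it has slope $2c'$, with values $\varsigma\nu^{0.25}$ and $-\theta$ at the respective midpoints. We also allow $J=\emptyset$.

Say that the gate is \emph{flipped} at time $n$ if $\varsigma z_n<0$. Recall that $\nu^{0.6}\le\nu^{\tau}\le\nu^{0.5}$. Comparing powers of $\nu$ in $z_n=\nu^{\tau_{n-1}}z_{n-1}+r(x_n)$ gives the following.
\begin{itemize}
\item The gate is not flipped unless $p_n=(x_{n-1},x_n)\in(J\cup J')\times J'$.
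\item It is flipped if $p_n\in J'\times J'$.
\item If $p_n\in J\times J'$, its \emph{readout} $y=\nu^{\tau_{n-1}}z_{n-1}$ satisfies $\frac12\nu^{0.85}\le\varsigma y\le2\nu^{0.75}$. The gate is active exactly when $y<\theta$, up to an error in $\theta$ that tends to $0$ with the mesh. If $|\theta|=\nu^{0.7}$, it is always flipped on this square.
\end{itemize}
Let $K_0$ denote the eventual number of gates with $\varsigma=-1$. Then $\#z_n-K_0-s_n$ is the number of flipped positive gates minus the number of flipped negative gates.

\smallskip\noindent\emph{Step 2: readouts that identify the history.}
Put $\Delta=(10M_0^3)^{-T}$. We use the times
\[
t(l,s)=0.5+(7l+s)\Delta,\qquad1\le l\le l_*,\quad0\le s\le6,
\]
where $l_*$ is the largest integer with $t(l_*,6)<0.6$.

Fix a typical $p$ and its strategy. A \emph{history} at time $n\in[T/4,T)$ is a sequence $\mathbf s=(s_{T/4},\dots,s_{n-1})$. We assign an integer $l(\mathbf s)$ to each history, and intend that $\tau_n=t(l(\mathbf s),s_n)$. A history then determines $\tau_0,\dots,\tau_{n-1}$. Let $\phi$ range over the midpoints of the arcs into which $x_0,\dots,x_T$ cut the circle. Define
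\[
y_{\varsigma,\phi}(\mathbf s)=\varsigma\nu^{0.25+\tau_{n-1}}+\sum_{k=1}^{n-2}\big(\varsigma/10+2c'\saw(x_k-\phi)\big)\nu^{\tau_k+\dots+\tau_{n-1}}.
\]
Consider a gate with these parameters and $p_n\in J\times J'$. If the mesh is fine, then $x_k\notin J\cup J'$ for $1\le k\le n-2$. The initial position of the gate contributes at most $\nu^{0.15T}\le\nu\Delta/10$ to its readout. So for base points near $p$ and a fine mesh, the true readout is within $\nu\Delta/4$ of $y_{\varsigma,\phi}(\mathbf s)$.

We claim that $l$ can be chosen so that the strategy is followed and, for each $\varsigma,\phi,n$, different histories at time $n$ have values $y_{\varsigma,\phi}$ at least $\nu\Delta$ apart. Proceed by induction on $n$, one history at a time. At least $10^{T-1}$ values of $l$ put all seven times $t(l,s)$ within $M_0^{-3T}$ of the target. As $\tau_n$ runs through the times $t(l,s)$, the next readout moves monotonically in steps of at least $2\nu\Delta$. So each readout already placed forbids at most one $l$. In all, at most $2(T+1)7^T<10^{T-1}$ values are forbidden. This proves the claim.

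\smallskip\noindent\emph{Step 3: computing $l$ by counting.}
Fix $n$, and consider functions on the set of histories at time $n$. Place thresholds midway between consecutive values of each $y_{\varsigma,\phi}$. The corresponding gate adds $\mathbf 1[y_{\varsigma,\phi}<\theta]$ to $\#z_n-K_0$, minus $1$ if $\varsigma=-1$. Gates that always flip add $\pm1$. Let $\mathcal C$ be the convex cone generated by these integer-valued functions.

The cone contains every decreasing function of any $y_{\varsigma,\phi}$, and in particular $-y_{\varsigma,\phi}$. Let $w_\phi>0$ be the length of the arc with midpoint $\phi$. The midpoint rule is exact for affine functions, so $\sum_\phi w_\phi\saw(x_k-\phi)=\int\saw=0$. Hence
\[
\sum_{\varsigma,\phi}w_\phi\,y_{\varsigma,\phi}=0,
\]
and $\mathcal C$ contains each $y=y_{\varsigma,\phi}$ as well. Since $y$ is injective, $l-Ky$ is a decreasing function of $y$ for large $K$. So $l\in\mathcal C$.

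As $l$ is integer-valued, it is a nonnegative rational combination of the generators. So for every sufficiently divisible integer $\mathsf d\ge7$, a finite list of gates on a square $J\times J'$ near $p_n$ yields
\begin{equation}\label{count}
\#z_n=K_0+\mathsf d\,l(\mathbf s)+s_n.
\end{equation}

\smallskip\noindent\emph{Step 4: assembly.}
The strong form of Rokhlin's lemma \cite{Sh} gives a tower of height $T$ and measure at least $1-\eps'$ whose base is independent of a prescribed set. We prescribe the set of typical points. So there is a compact set of typical points, of measure at least $(1-9\eps')/T$, whose first $T$ iterates are disjoint. Cover it by finitely many discs centered in it. Take them so small that Lemma \ref{round} and Step 2 apply on each, and that their union $G$ still has $T$ disjoint iterates. Make them disjoint by taking differences, and call the resulting sets $G_\iota$. Choose one $\mathsf d$ for all $\iota$ and $n$.

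Put $G_{\iota,T/4-1}=A^{T/4-1}G_\iota$. For $T/4\le n<T$, let $G_{\iota,n}$ be the union of the grid squares $J\times J'$, $J\ne J'$, contained in $A(G_{\iota,n-1})$. Let $G^*=\bigcup_\iota A^{1-T}G_{\iota,T-1}$. The $G_\iota$ have null boundaries, so $T\Leb(G^*)\ge1-10\eps'$ for a fine mesh.

On each square of $G_{\iota,n}$, install the gates of Step 3. On every other off-diagonal square, install $\mathsf d(l_*+1)$ positive gates that always flip. Finally, for each $J'$, add so many positive gates with $J=\emptyset$ that $\#z_n\ge K_0+\mathsf d(l_*+1)$ on $J'\times J'$.

Take $b=\frac12$. Choose a nondecreasing $\Phi$, with $\Phi(0)=0$, such that $\tau=t(l,s)$ when $\#z=K_0+\mathsf dl+s$, and $\tau=0.6$ when $\#z\ge K_0+\mathsf d(l_*+1)$. Then $\tau_n=0.6$ off the sets $G_{\iota,n}$ with $n\ge T/4$. In a round starting in $G_\iota$, the times $n\ge T/4$ with $p_n\in G_{\iota,n}$ form an initial segment. During this segment the strategy is followed, by \eqref{count} and induction.
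\end{proof}

\subsection{The control works most of the time}\label{S:faults}
All the data, including $N$, are now fixed. Only the lengths of the transition arcs remain free.

\begin{lemma}\label{faults}
For every $\eta'>0$ there is $L_1$ such that, for all sufficiently short transition arcs, every $z_0$ and a.e.\ $p$, the $L_1$-stuck times have density at most $\eta'$.
\end{lemma}

\begin{proof}
We use the notation of Sect.\ \ref{S:geom}. Choose $\gamma>0$ with $(N+1)^{3\gamma}\le e^{1/10}$, and $k\ge N/\gamma$. Then take, in this order, $\xi$ small, $L_0$ with $c^{L_0}<\xi/2$, $L$ large, $K$ large, and $\delta$ so small that $\omega<\min(\xi/2,e^{-\beta'/200})$. Designate a child of $J\in\mathcal P_m$ if it contains a point for which, during $[0,L]$:
\begin{itemize}
\item there is no transition, and each gate stays in $I^+$ or stays in $I^-$;
\item $F(p_0)\le K$, there are at most $\gamma L$ visits to $B(k,\xi)$, and at most $4qL$ times are not plain.
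\end{itemize}
Gates are kicked only at transitions. So, as in Step 1 of the proof of Proposition \ref{mass}, the first condition fails with small density when the arcs are short. The second fails with small density by Markov's inequality, the bound on $\Leb\{F>K\}$, and the ergodic theorem.

We count the words of such points. By (T1) and \eqref{sign}, $s_l=0$ for $0<l<L$, unless one of the times $l,l+1$ is not plain or is a time at which a test unit leaves $I^+$. A test unit can enter $I^+$ only at a time that is not plain. So at most $60qL$ of the $s_l$ are nonzero, and at most $e^{L/10}$ sequences $(s_l)_{l<L}$ occur.

Fix this sequence. Take two such points whose words agree before a time $l\in[L_0,L)$. Their gates in $I^+$ have the same activity at time $l$, by \eqref{sign} and \eqref{frozen}. Their gates in $I^-$ are within $c^l+\omega\le\xi$ of each other. So they have the same $\tau_l$ unless $l$ is $\xi$-critical for both. By Lemma \ref{crit}, at most $(N+1)^{L_0+N+2\gamma L}\le e^{L/10}$ words occur.

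By \eqref{perword}, at most $CL^2e^{L/5}\le e^{L/4}$ children are designated. Lemma \ref{growth} applies with $h=\frac14$.
\end{proof}

Call a round \emph{successful} if the strategy is followed, there is no transition, and all test units start in $[-\frac16,\frac16]$. Let $p_n\in G^*$ and $n'=n-L_1-2T$. Suppose that neither $n'$ nor $n-1$ is $L_1$-stuck, and that there is no transition in $[n'-L_1,n+T]$. We claim that the round starting at $n$ is successful.

By \eqref{rest}, all gates lie in $I^-$ during $(n',n+T]$, so Lemma \ref{controller} applies. Each test unit is outside $I^+$ at some time in $[n-1-L_1,n-1]$. Use Lemma \ref{round}(a) within rounds and (T1) between them. It follows that each test unit is outside $I^+$ at time $n-1$. Since $x_n\notin Z$, it lies in $[-\frac16,\frac16]$ at time $n$. This proves the claim.

Take $\eta'\ll\eps'/T$, and then take the transition arcs short enough. For every $z_0$ and a.e.\ $p$,
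\begin{equation}\label{success}
\text{the times outside successful rounds have density at most }11\eps'.
\end{equation}

\subsection{Divergence of time averages}

\begin{proof}[Proof of Theorem \ref{counter}]
Consider an orbit that satisfies \eqref{success} and has all $h_j(0)<\infty$. Almost every orbit does. One step changes $h_j$ by at most $\log M_0$. Below $n$ is large, and the constants in $O(\cdot)$ depend only on $q$ and $M_0$.

Put $\hat h_j=(h_j-S/10)^+$. By Lemma \ref{round}(b), in a successful round in which pair $j$ is not idle,
\begin{equation}\label{drop}
\hat h_j\text{ drops to $0$ if $j$ is open, and drops by at least $S/5$ if $j$ is closed.}
\end{equation}
So $\min_j\hat h_j$ does not increase in a successful round, and it drops by at least $S/5$ if there is no leader. By \eqref{success}, successful rounds without a leader therefore occupy $O(\eps')n$ of the first $n$ steps. A successful round with a leader raises $\sum_jh_j$ by at least $T-2.2S\ge T/2$. Hence, for small $\eps'$,
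\begin{equation}\label{sum}
h_1(n)+h_2(n)+h_3(n)\ge n/3.
\end{equation}

Next we show that no $h_j(n)$ tends to infinity. Suppose that one does. Then pair $j$ is eventually closed in every successful round. So it is never the leader, and pair $j-1$ is never idle. Apply \eqref{drop} to pair $j-1$. All but $O(\eps')n$ of the first $n$ steps then lie in successful rounds in which $j-1$ is open. In these rounds $j-1$ is the leader, so $j$ is not idle and $h_j$ drops by at least $0.9S$. Thus $h_j(n)\le(-0.9q/40+O(\eps'))n$. For small $\eps'$ this is negative, which is impossible.

Finally, suppose that the time averages of the flow orbit converge. Let $z,\bar z$ be the units of pair $j$. Along the flow,
\[
\frac d{dt}\log|\sin\pi(z-\bar z)|=\mathbf 1_{\{w\ge b\}}\;\pi\cot\big(\pi(z-\bar z)\big)\,\big(v(z)-v(\bar z)\big).
\]
The right side extends to a bounded function that is continuous off $\{w=0\}\cup\{w=b\}$. This set is null for the limit measure, because $\dot w$ is bounded below. So $h_j(n)/t_n$ converges, where $t_n\asymp n$ is the time of the $n$th return. By \eqref{sum}, the limit is positive for some $j$. Then $h_j(n)\to\infty$, which we have just ruled out.
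\end{proof}

\end{document}
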